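\documentclass[reqno, 10pt, a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\DO}{DO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

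\title{Hyperelliptic reduction of smooth plane quartics via singular quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lercier, Liu, Lorenzo Garc\'ia and Ritzenthaler gave a criterion, in terms of the Dixmier--Ohno invariants, for a smooth plane quartic to have potentially good hyperelliptic reduction in residue characteristic $p\ne2,3,5,7$. Their proof uses geometric invariant theory over a ring and several large machine computations. We give an elementary proof which needs neither. It rests on the restriction of the invariants to singular quartics, where they become short expressions in the covariants of a binary sextic. We obtain the criterion exactly as stated when $p\neq17$. For $p=17$ the stated criterion is false. We give a counterexample, and show that one more inequality repairs it.
\end{abstract}

\maketitle

\section{Introduction and main results}

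Throughout, $K$ is a field with a discrete valuation $v$. We write $\cO$ for its ring of integers, $\pi$ for a uniformizer, $k$ for the residue field, and a bar for reduction modulo $\pi$. The characteristic $p$ of $k$ is always $0$ or greater than $7$, so that $\cO$ is an algebra over $\Lambda=\mathbb Z[1/210]$. If $C/K:F=0$ is a smooth plane quartic, the special fiber of its stable model is of one of three kinds:
\begin{itemize}
\item a smooth plane quartic;
\item a smooth hyperelliptic curve, in which case $C$ has \emph{potentially good hyperelliptic reduction};
\item a singular curve.
\end{itemize}
The main theorem of \cite{LLLR} recognizes the second kind from the list $\DO$ of the thirteen Dixmier--Ohno invariants $I_3,I_6,I_9,J_9,\dots,I_{27}$ of $F$. These are defined over $\mathbb Z[1/6]$, the index is the degree, and $I_{27}$ is the discriminant. The criterion is built from the following combinations:
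\begin{align*}
E_2&=I_3^2-180I_6,\\
E_3&=14I_3^3-2520I_3I_6-81I_9+135J_9,\\
E_4&=-32I_3^3+14580I_3I_6+261I_9-495J_9,\\
E_5&=-592I_3^4+30780I_3^2I_6+2601I_3I_9-45I_3J_9+7290000I_6^2-2430J_{12},\\
E_6&=-8I_3^4-14418I_3^2I_6-117I_3I_9+423I_3J_9+155520I_6^2-486I_{12},\\
E_7&=-128I_3^5+213912I_3^3I_6+2961I_3^2I_9-8541I_3^2J_9-18057600I_3I_6^2+12204I_3I_{12}\\
&\qquad+810I_3J_{12}-45360I_6I_9+285120I_6J_9-4860I_{15}-540J_{15}.
\end{align*}
The list $\iota=(\iota_6,\iota_9,\dots,\iota_{21})$ is defined in \cite[Prop.~5.6]{LLLR} by formulas of the shape
\begin{equation}\label{eq:iota}
\iota_{3n}=c_n\,I_3^{\varepsilon_n}E_n+(\text{a polynomial over $\Lambda$ in }\iota_6,\dots,\iota_{3n-3}),\qquad 2\le n\le7.
\end{equation}
Here $c_n\in\Lambda^\times$, $(\varepsilon_2,\dots,\varepsilon_7)=(0,0,1,1,2,2)$, and every term has degree $3n$. Only this shape will matter.

\begin{definition}
Given a list $\mathcal I$ of invariants and an invariant $J$, all evaluated at $F$, put
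\[
v_{\mathcal I}(J)=\frac{v(J)}{\deg J}-\min\Big\{\frac{v(I)}{\deg I}: I\in\mathcal I\cup\{J\}\Big\},
\]
with $v_{\mathcal I}(J)=\infty$ if $J(F)=0$.
\end{definition}

\begin{theorem}\label{th:main}
Let $C/K:F=0$ be a smooth plane quartic, with $p\ne2,3,5,7$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $p\ne17$, then $C$ has potentially good hyperelliptic reduction if and only if
\begin{equation}\label{eq:cond}
v_{\DO}(I_3)=0,\qquad v_{\DO}(I_{27})>0,\qquad v_\iota(I_3^5I_{27})=0.
\end{equation}
\item If $p=17$, the same is true after adding to \eqref{eq:cond} the condition $v(I_{15}+3I_3^5)>5v(I_3)$.
\item When these conditions hold, the covariant conic $\tau(F)=0$ of Section~\ref{sec:id} is smooth and meets $C$ in eight points. Choose a coordinate on the conic in which they are $0,1,\infty,\lambda_1,\dots,\lambda_5$. Then the geometric special fiber of the stable model is $\zeta^2=x(x-1)\prod_r(x-\bar\lambda_r)$.
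\end{enumerate}
\end{theorem}

In \cite[Thm.~1.10]{LLLR}, the equivalence in (a) is asserted for $p=17$ as well. In that case the conditions \eqref{eq:cond} are necessary but not sufficient, so some correction such as (b) cannot be avoided.

\begin{example}\label{ex:17}
Over $\mathbb Q_{17}$, the form
\[
F=(x^2-7y^2)z^2+(x^3-x^2y+4xy^2-8y^3)z+2x^4+3x^3y+2x^2y^2-3xy^3+8y^4+17z^4
\]
defines a smooth quartic and satisfies \eqref{eq:cond}, but its stable reduction has a node (see Example~\ref{ex:17bis}).
\end{example}

The only earlier proof known to us is the original one. It uses Seshadri's invariant theory over a ring and a system of parameters for quartics, established by Gr\"obner bases and resultants with a separate check at each of many exceptional primes. It also uses a system of parameters for binary octics, the interpolation formulas of \cite{LRS}, and the decomposition of an ideal built from Ohno's 23 relations. Later work gives a criterion in terms of theta constants \cite{LLR} and studies singular stable reduction \cite{BDLL,SSW}.

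The proof below uses none of these tools. Its starting point is that it is enough to know the $E_n$ on \emph{singular} quartics. Indeed, the criterion only concerns their common zeros on the discriminant. Moreover, their leading terms at a double conic are invariants of binary octics of degree less than $14$, and such invariants are determined by their values on singular octics. On singular quartics the $E_n$ are given by short formulas (Proposition~\ref{prop:id}). These yield both the leading terms (Proposition~\ref{prop:lead}) and the common zeros (Proposition~\ref{prop:zeros}). Some computation remains, since the statement concerns explicit polynomials. It consists of expanding displayed expressions and taking one resultant of two cubics, and it can be done by hand.

Several ingredients are borrowed. Evaluating invariants on normal forms of singular quartics is Dixmier's method \cite{Dix}, and the covariants of the sextic are those of Clebsch \cite{Cle}. The models $Q^2+tG$ are classical \cite[p.~134]{HM}, and the plan of making their octic semistable comes from \cite{LLLR}. The slice we use for this is in the manner of Shah \cite{Sha}. The multiplicity $14$ of the discriminant at a double conic is known \cite{AC}, and orders of vanishing there are studied in \cite{CFG}. Restricting $F$ to a conic attached to it, as in (c), is also the idea behind \cite{LRS}. To our knowledge, the identities of Proposition~\ref{prop:id}, their use, and the exception at $17$ are new.

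Section~\ref{sec:toggle} contains the arguments on models, Section~\ref{sec:sing} those on invariants, and Section~\ref{sec:proof} combines them.

\section{Toggle models}\label{sec:toggle}

The conditions of Theorem~\ref{th:main} do not change under scaling of $F$, linear substitutions, or extensions of discrete valuation fields. Neither does the stable reduction. We therefore assume that $K$ is complete and $k$ is algebraically closed, and we make finite extensions of $K$ without mention.

\subsection{Good toggle models}
Fix $Q=yz-x^2$. Restricting a ternary quartic $G$ to the conic $Q=0$ gives the binary octic
\[
G^\circ(x,y)=G(xy,y^2,x^2).
\]
The map $G\mapsto G^\circ$ is onto, and its kernel consists of the multiples of $Q$. It is equivariant for $\SL_2$, which acts on the plane through $\SO(Q)$.

\begin{definition}
A \emph{toggle model} of $C$ is an equation $Q^2+tG=0$ for $C$ with $v(t)>0$ and $G$ integral. It is \emph{good} if $\bar G^\circ$ has eight distinct roots.
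\end{definition}

The next statement is the potential form of \cite[Thm.~1.4]{LLLR}. We prove it by the standard argument with the relative canonical ring, as in \cite{Rei}.

\begin{proposition}\label{prop:toggle}
The curve $C$ has potentially good hyperelliptic reduction if and only if it has a good toggle model. The special fiber is then $\zeta^2=\bar G^\circ$.
\end{proposition}

\begin{proof}
Given a good toggle model, write $t=u^2$. The equations $Q=u\zeta$ and $\zeta^2+G=0$ define a subscheme of the smooth locus of $\PP^{(1,1,1,2)}_{\cO}$. Its generic fiber is $C$ and its special fiber is the smooth curve $\zeta^2=-\bar G^\circ$. By the Jacobian criterion it is smooth over $\cO$.

Conversely, let $\cC$ be a smooth model with hyperelliptic special fiber. The modules $M_n=H^0(\cC,\omega_{\cC/\cO}^{\otimes n})$ are free, and their direct sum reduces to the canonical ring of $\cC_k$. This ring is $k[x,y,z,\zeta]/(Q,\zeta^2+G_0)$, where $\deg\zeta=2$ and $G_0^\circ$ has distinct roots. Lift the four generators. By Nakayama's lemma, $M_2$ is spanned by $\zeta$ and the quadrics in $x,y,z$, and $M_4$ is spanned by the quartics and the products of $\zeta$ with quadrics. The two relations therefore lift to
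\[
Q_1=u\zeta,\qquad \zeta^2+2L\zeta+G_1=0,\qquad\text{with } \bar Q_1=Q,\ \bar u=0,\ \bar L=0,\ \bar G_1=G_0 .
\]
Here $u\neq0$, since the canonical image of $C$ lies on no conic. Eliminating $\zeta$ gives the equation $(Q_1+uL)^2+u^2(G_1-L^2)=0$ for $C$. By Hensel's lemma, a substitution congruent to the identity takes $Q_1+uL$ to $Q$.
\end{proof}

\subsection{Two normalizations}
By \emph{weights} we mean integers with sum zero attached to $x,y,z$.

\begin{definition}
A ternary quartic over $k$ is \emph{unstable} if, for some coordinates and weights, all its monomials have positive weight. It \emph{degenerates to a double conic} if, for some coordinates and weights, all its monomials have weight $\ge0$ and its part of weight $0$ is the square of a nondegenerate quadratic form. A binary octic is \emph{unstable} if it is divisible by the fifth power of a linear form.
\end{definition}

Suppose that $F$ is integral and that, in some coordinates, all monomials of $\bar F$ have weight $\geq 0$ for weights $r_1,r_2,r_3$. Lift the coordinates and multiply them by $\lambda^{r_1},\lambda^{r_2},\lambda^{r_3}$, with $v(\lambda)>0$ small. This shows:
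\begin{equation}\label{eq:shift}
\text{$F$ is $\SL_3$-equivalent to an integral form which reduces to the part of weight $0$ of $\bar F$.}
\end{equation}
The first lemma is a well-known principle \cite[Lem.~5.3]{Mum}. We include a short proof.

\begin{lemma}\label{lem:min}
The curve $C$ has an integral equation whose reduction is not unstable.
\end{lemma}

\begin{proof}
Start with $F$ integral. The discriminant is a nonzero constant on the closure of the $\SL_3$-orbit of $F$. All points of this closure thus have finite stabilizers, so the orbit is closed. The integral forms in the orbit whose $r$-th coefficient $a_r$ has the least valuation make up an affinoid, on which $a_r$ is invertible. A function on a nonempty affinoid attains its maximal absolute value \cite[\S6.2.1, Prop.~4]{BGR}. Applying this to the functions $1/a_r$, we find a form in the orbit for which the least valuation of a coefficient is maximal. Scale it to be primitive. By \eqref{eq:shift} and maximality, its reduction is not unstable.
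\end{proof}

\begin{lemma}\label{lem:slice}
If $F$ is integral and $\bar F$ degenerates to a double conic, then $C$ has a toggle model for which $\bar G^\circ$ is not unstable.
\end{lemma}

\begin{proof}
By \eqref{eq:shift} we may assume that $\bar F=Q^2$. Let $\cH$ be the module of quartics killed by the $\SO(Q)$-invariant operator $\square=4\partial_y\partial_z-\partial_x^2$. On quadrics, the map $L\mapsto\square(QL)=14L+Q\,\square L$ has eigenvalues $14$ and $20$, so it is invertible over $\cO$. Hence $\cH$ is a complement to the multiples of $Q$, and $G\mapsto G^\circ$ identifies it equivariantly with the module of octics. The map $(T,G)\mapsto(Q^2+G)\circ T$ on $\GL_3\times\cH$ therefore has surjective differential at $(1,0)$. By Hensel's lemma we may assume that $F=Q^2+G_0$ with $G_0\in\pi\cH$.

No fourth power of a linear form divides $G_0^\circ$. Otherwise we could use $\SL_2$ to arrange $y^4\mid G_0^\circ$. By equivariance for the diagonal torus, each monomial $x^ay^bz^c$ of $G_0$ would have $b\ge c$, and $C$ would be singular at $(0:0:1)$.

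Take a coordinate in which the roots of $G_0^\circ$ are finite. Among the closed discs containing at least five roots, counted with multiplicity, choose one of least radius. This radius is positive, so we can move the disc to the unit disc. Then at most four roots have the same reduction. We have found $T\in\SL_2(K)$ with $G_0\circ T=tG$, where $G\in\cH$ and $\bar G^\circ$ is not unstable.

It remains to see that $v(t)>0$. Write $T^{-1}=T_1DT_2$ with $T_1,T_2\in\SL_2(\cO)$ and $D$ diagonal. The octic $G^\circ\circ T_1$ has a unit among its first five coefficients, and a unit among its last five. So $G^\circ\circ T^{-1}=G_0^\circ/t$ has a coefficient of valuation $\le0$. As $\bar G_0=0$, this gives $v(t)>0$.
\end{proof}

\section{Invariants of singular quartics}\label{sec:sing}

\subsection{Seven identities}\label{sec:id}
A binary form of degree $d$ is written $f=\sum\binom dr f_r\,x^{d-r}y^r$. The transvectants of forms $f,f'$ of degrees $d,d'$ are
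\[
(f,f')_n=\frac{(d-n)!\,(d'-n)!}{d!\,d'!}\sum_r(-1)^r\binom nr\,\partial_x^{n-r}\partial_y^rf\cdot\partial_x^r\partial_y^{n-r}f' .
\]

We recall the invariants that we need \cite{Dix,GK}, in the normalization used in \cite{LLLR}. Let $f=F(x,y,-(u_1x+u_2y)/u_3)$, and define forms in the dual variables $u_1,u_2,u_3$ by
\[
\sigma=u_3^4\,(f_0f_4-4f_1f_3+3f_2^2),\qquad \psi=u_3^6\det(f_{r+r'})_{0\le r,r'\le2}.
\]
Let $\mathrm{He}$ be the Hessian determinant of $F/12$. Each set of variables acts on the other by differentiation, and we put
\[
\rho=\tfrac1{144}F(\partial)\psi,\qquad \tau=\tfrac1{12}\rho(\partial)F,\qquad \xi=\tfrac1{72}\sigma(\partial)\mathrm{He},\qquad \eta=\tfrac1{12}\xi(\partial)\sigma .
\]
We view these four quadratic forms as symmetric matrices. Then
\begin{gather*}
I_3=\tfrac1{72}\sigma(\partial)F,\quad I_9=\tr\tau\rho,\quad J_9=\tr\xi\rho,\quad I_{12}=\det\rho,\quad J_{12}=\tr\tau\eta,\\
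I_{15}=\det\tau,\quad J_{15}=\det\xi,\quad I_{18}=\tr(\adj\tau\,\adj\rho).
\end{gather*}
Finally, $I_6$ is the determinant of the $6\times6$ catalecticant matrix of fourth derivatives of $F/24$, and $I_{27}$ is the resultant of the first derivatives of $F/4$. For $F=(x^2+y^2+z^2)^2$ and $q=u_1^2+u_2^2+u_3^2$ we get
\begin{equation}\label{eq:conic}
\sigma=\tfrac43q^2,\quad \psi=\tfrac8{27}q^3,\quad \rho=\tfrac{140}{81}q,\quad \tau=\tfrac{700}{243}(x^2+y^2+z^2),\quad I_3=\tfrac{20}9,\quad I_{15}=\tfrac{1715}{3888}I_3^5 .
\end{equation}

A quartic which is singular at $(0:0:1)$ can be written
\begin{equation}\label{eq:abc}
F=6az^2+4bz+c,
\end{equation}
with binary forms $a,b,c$ of degrees $2,3,4$. Projection from the singular point is branched along the sextic $s=b^2-\frac32ac$. We use its covariants
\begin{gather*}
H=\tfrac12(s,s)_2,\qquad i=\tfrac12(s,s)_4,\qquad A=\tfrac12(s,s)_6,\qquad j=(s,i)_2,\qquad \ell=(s,i)_4,\\
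\kappa=\tfrac12(i,i)_2,\qquad B=\tfrac12(i,i)_4,\qquad m=(i,\ell)_2,
\end{gather*}
which have degrees $2,2,2,3,3,4,4,5$ in $s$. Explicitly, $A=s_0s_6-6s_1s_5+15s_2s_4-10s_3^2$ and
\[
i_0=s_0s_4-4s_1s_3+3s_2^2,\qquad 2i_1=s_0s_5-3s_1s_4+2s_2s_3,\qquad 6i_2=s_0s_6-9s_2s_4+8s_3^2 .
\]
Exchanging $x$ and $y$ gives $i_4$ and $i_3$. From these expressions we get
\begin{equation}\label{eq:syz}
s_3i_0=s_0i_3-3s_1i_2+3s_2i_1,\qquad 8s_3i_1=3s_4i_0+6s_2i_2-s_0i_4 .
\end{equation}
For a binary form $f$ of degree $2d$, put $\langle f\rangle=(a^d,f)_{2d}$. Thus $\langle f\rangle=f_0$ if $a=y^2$, and $\langle f\rangle=(-2)^df_d$ if $a=2xy$. Put also
\[
\Delta=a_1^2-a_0a_2,\qquad \omega=\tfrac3{10}\Delta I_3-\langle s\rangle .
\]

\begin{proposition}\label{prop:id}
For the quartic \eqref{eq:abc}, the following identities hold over $\Lambda$:
\begin{align*}
E_2&=60\,\big(5\langle i\rangle+2\Delta A\big),\\
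E_3&=80\,\big(20A\langle s\rangle-225\langle j\rangle+135\Delta\langle\ell\rangle-67\omega A\big),\\
E_4&=6480\,\big(2\omega A-5\Delta\langle\ell\rangle\big),\\
E_5&=4320\,\big(7350\Delta\langle\kappa\rangle+805\Delta A\langle i\rangle-525\omega\langle\ell\rangle+\Delta^2(736A^2-7150B)\big),\\
E_6&=17280\,\Delta^2\big(4A^2-75B\big),\\
E_7&=10368000\,\Delta^2\big(15\langle m\rangle-4A\langle\ell\rangle\big),\\
I_3\,\omega&=30\langle H\rangle+\tfrac{320}7\Delta\langle i\rangle+16\Delta^2A .
\end{align*}
\end{proposition}

\begin{proof}
Each identity is homogeneous in $F$. Both sides are unchanged by $\SL_2$ acting on $x,y$, and by adding to $z$ a linear form in $x,y$. Over an algebraically closed field, these operations and scaling bring any $F$ with $\Delta\ne0$ to the form
\begin{equation}\label{eq:nodal}
F=12xyz^2+4(\alpha x^3+\beta y^3)z-2s_1x^4-5s_2x^3y+6ex^2y^2-5s_4xy^3-2s_5y^4 .
\end{equation}
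By density it suffices to treat this form. Its sextic has coefficients $(\alpha^2,s_1,s_2,h,s_4,s_5,\beta^2)$, where
\[
g=\alpha\beta,\qquad h=(g-9e)/10 .
\]
Both sides will be expressed in terms of $g$, $h$ and
\begin{gather*}
P=s_1s_5,\qquad R=s_2s_4,\qquad U=s_1s_4^2+s_5s_2^2,\qquad V=s_6s_1s_2+s_0s_5s_4,\\
W=s_6s_2^3+s_0s_4^3,\qquad X=s_6s_1^2s_4+s_0s_5^2s_2,\qquad Y=s_6^2s_1^3+s_0^2s_5^3 .
\end{gather*}
For the left-hand sides, Table~\ref{tab} lists the matrices $\rho,\tau,\xi,\eta$ given by the definitions, followed by the resulting invariants. On the right-hand sides we have $\Delta=1$ and $\omega=4(g+h)$, and only the middle coefficients of the covariants occur. They are
\begin{equation}\label{eq:mid}
\begin{aligned}
A&=g^2-6P+15R-10h^2, & 5j_3&=S+S'-4hi_2, & 6\kappa_2&=i_0i_4+2i_1i_3-3i_2^2,\\
6i_2&=g^2-9R+8h^2, & \ell_1&=S-4S'+6hi_2, & B&=i_0i_4-4i_1i_3+3i_2^2,\\
70H_4&=g^2+14P+5R-20h^2, & m_1&=S''-2i_2\ell_1,
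\end{aligned}
\end{equation}
where
\begin{align*}
S&=s_5i_0+s_1i_4=3U+V-8hP,\qquad S'=s_4i_1+s_2i_3=\tfrac12(V-3U)+2hR,\\
i_0i_4&=3W-4h(3U+V)+9R^2+g^2R+16h^2P,\\
4i_1i_3&=-3X+2h(V-3U)+9PR+g^2P+4h^2R,\\
S''&=i_1\ell_2+i_3\ell_0=-Y+2h(2W+3X)+(g^2+6P-9R-4h^2)V\\
&\qquad-(g^2+9P-9R+8h^2)U+2h(9PR-6R^2+2g^2R+4h^2R-3g^2P).
\end{align*}
After substitution, with $e=(g-10h)/9$, the two sides of each identity are the same polynomial in the nine symbols $g,h,P,\dots,Y$. No relation among these symbols is needed. For instance, both sides of the first identity equal $80(4g^2+5h^2-9P)$.
\end{proof}

\begin{table}[htbp]
\small
\begin{align*}
\rho_{11}&=-20s_4, & \rho_{12}&=16g-4e,\\
\rho_{13}&=20\alpha s_5-20\beta s_2, & \rho_{33}&=4P+25R+[4,16,-17],\\[2pt]
\tau_{11}&=40s_1s_4+40\alpha^2s_5-[80,10]s_2, & \tau_{12}&=4P+75R+[4,48,-25],\\
\tau_{13}&=40\beta s_1-60\alpha s_4, & \tau_{33}&=32g-8e,\\[2pt]
\xi_{11}&=80s_1s_4-[60,-30]s_2, & \xi_{12}&=28P+25R+[-12,36,-15],\\
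\xi_{13}&=40\beta s_1-20\alpha s_4, & \xi_{33}&=24e-16g,\\[2pt]
\eta_{11}&=160s_2s_5+240\beta^2s_1-[280,-120]s_4, & \eta_{12}&=112P+100R+[-64,136,-12],
\end{align*}
\vspace{-6mm}
\begin{align*}
\eta_{13}&=440\beta s_1s_4-100\alpha s_4^2-[200,20]\beta s_2+[48,208]\alpha s_5,\\
\eta_{33}&=200U-180V+[312,208]P+[-50,100]R+[-24,24,66,12],\\[6pt]
I_3&=12(g+e),\qquad I_6=4P-(g-e)^2,\\
I_9/16&=[16,124,-116,21]+[216,-4]P+[700,-25]R-50U-300V,\\
J_9/16&=[-28,68,-7,-18]+[252,-8]P+[275,-50]R-100U-150V,\\
I_{12}/16&=[-64,-224,396,-152,17]+[736,-168,-4]P+[500,400,-450]R\\
&\quad-1000gU+[-800,200]V+100PR+625R^2+500W+500X,\\
J_{12}/8&=[-160,-512,2260,-1012,63]+[4656,6160,-920]P+[10300,3100,-1250]R\\
&\quad+[-9800,200]U-[7240,2840]V+112P^2+3800PR+1875R^2+1500W+6400X,\\
I_{15}/8&=[-64,-1520,-8032,11704,-4900,625]+[7872,16096,-8816,-200]P\\
&\quad+[26800,15000,-1500,-3850]R+[-78800,-4400,400]U+[-15200,-27200,15400]V\\
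&\quad+[1536,16]P^2+[85600,-1000]PR+[45000,5625]R^2+[36000,4500]W+[46400,400]X\\
&\quad-10400PV-63000RV-8000Y,\\
J_{15}/8&=[288,-2160,5904,-7128,3690,-675]+[-6144,20448,-13728,2520]P\\
&\quad+[-9600,27000,-21000,4950]R+[-2400,-13200,7200]U+[2400,-7200,3000]V\\
&\quad+[12768,-2352]P^2+[34800,15000]PR+[3750,-1875]R^2+[3000,-1500]W\\
&\quad+[12000,-6000]X-21600PV-9000RV.
\end{align*}
\caption{Values at the form \eqref{eq:nodal}. The symbol $[c_0,\dots,c_d]$ stands for $\sum c_r\,g^{d-r}e^r$. The entries with indices $22$ and $23$ come from those with indices $11$ and $13$ by $\alpha\leftrightarrow\beta$, $s_r\leftrightarrow s_{6-r}$.}
\label{tab}
\end{table}

When $a=y^2$, the identities involve the leading coefficients of the covariants. These are unchanged by $x\mapsto x+\lambda y$. So if $s_0\ne0$ we may, up to scaling, take $s_0=1$ and $s_1=0$. If moreover $i_0=0$, then $s_4=-3s_2^2$, and the definitions together with \eqref{eq:syz} give
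\begin{equation}\label{eq:semi}
\begin{gathered}
H_0=s_2,\qquad 2i_1=s_5+2s_2s_3,\qquad 6j_0=6i_2=s_6+27s_2^3+8s_3^2,\qquad \kappa_0=-i_1^2,\\
A=6i_2-18(4s_2^3+s_3^2),\qquad \ell_0=12(s_2i_2-s_3i_1),\qquad B=12s_2i_1^2+3i_2^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:sextic}
Let $s$ be a sextic over $k$ with $A=i_0=j_0=\ell_0=0$. Then either the octic $y^2s$ is unstable, or $\kappa_0\ne0$ and a substitution $x\mapsto x+\lambda y$ takes $s$ to $s_0x^6+6s_5xy^5$ with $s_0s_5\ne0$.
\end{lemma}

\begin{proof}
If $s_0=s_1=0$, then $i_0=3s_2^2$, so $y^3\mid s$. If $s_0=0\ne s_1$, we arrange $s_1=1$ and $s_2=0$. Then we find in turn $i_0=-4s_3$, $j_0=3s_4$, $A=-6s_5$ and $\ell_0=-2s_6$, so $s=6x^5y$.

If $s_0\ne0$, then \eqref{eq:semi} gives $i_2=4s_2^3+s_3^2=s_3i_1=0$. When $i_1\neq0$ this forces $s_3=s_2=s_4=s_6=0$, which is the second alternative. When $i_1=0$, write $s_2=-\lambda^2$ and $s_3=2\lambda^3$. Then $(s_4,s_5,s_6)=(-3\lambda^4,4\lambda^5,-5\lambda^6)$, that is, $s=(x-\lambda y)^5(x+5\lambda y)$.
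\end{proof}

\subsection{Expansion at a double conic}
Let $\disc$ be the discriminant of binary octics. It is a primitive integer polynomial of degree $14$, irreducible over $\mathbb C$.

\begin{proposition}\label{prop:lead}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item There are invariants $E_2^\circ,\dots,E_7^\circ$ of binary octics, defined over $\Lambda$, and a unit $u\in\Lambda^\times$ such that, identically in $t$ and $G$,
\[
E_n(Q^2+tG)\equiv t^nE_n^\circ(G^\circ)\bmod t^{n+1},\qquad I_{27}(Q^2+tG)\equiv u\,t^{14}\disc(G^\circ)\bmod t^{15}.
\]
\item An octic over $k$ at which $\disc$ and all the $E_n^\circ$ vanish is unstable.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) First let $G$ be singular at $(0:0:1)$. Then $G^\circ=-\frac23y^2s$ for a sextic $s$, and every sextic arises in this way. For $F=6Q^2+tG$ we have $(a,b,c)\equiv(y^2,-3x^2y,6x^4)\bmod t$. The sextic of $F$ is $ts+O(t^2)$, and $\Delta=ts_0/9+O(t^2)$. By \eqref{eq:conic}, $I_3=30+O(t)$. The last identity of Proposition~\ref{prop:id} then gives $\omega=t^2H_0+O(t^3)$, where covariants now refer to $s$. The other six show that $E_n=O(t^n)$. They also show that for $n=2,\dots,6$ the coefficients of $t^n$ are, up to units of $\Lambda$,
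\begin{equation}\label{eq:lead}
i_0,\quad 4s_0A-45j_0,\quad 18H_0A-5s_0\ell_0,\quad 210s_0\kappa_0+23s_0i_0A-135H_0\ell_0,\quad s_0^2(4A^2-75B).
\end{equation}

Now let $G$ be arbitrary, let $J\neq0$ be a homogeneous invariant over $\mathbb C$, and let $t^dJ_d(G)$ be the lowest term of $J(Q^2+tG)$. The polynomial $J_d$ has degree $d$ and is $\SL_2$-invariant. It depends only on $G^\circ$. Indeed, for any quadric $L$ there is a matrix $T\equiv1\bmod t$ over $\mathbb C[[t]]$ with $(Q+tL)\circ T=Q$, and then
\[
\big(Q^2+t(G+2QL)\big)\circ T=Q^2+tG+O(t^2).
\]
Consequently, if $J_d$ vanishes at all $G$ singular at $(0:0:1)$, then it is divisible by $\disc(G^\circ)$, and $d\ge14$. For $J=E_n$, this and the first paragraph exclude $d<n$. For $J=I_{27}$, it gives the stated congruence for some $u\in\Lambda$.

To see that $u$ is a unit, take $F=(x^2+y^2+z^2)^2+t(x^4+y^4+z^4)$. Each derivative of $F$ is a variable times a diagonal quadratic form, so multiplicativity of the resultant gives
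\[
I_{27}(F)=(1+t)^3(2t+t^2)^6(3t^2+t^3)^4=2^63^4t^{14}+O(t^{15}).
\]
As $x^2+y^2+z^2$ is equivalent to $Q$ over $\bar{\mathbb F}_p$, no prime $p>7$ divides $u$.

(b) Move a multiple root to $y=0$. The octic is then $y^2s$, and the expressions \eqref{eq:lead} vanish. If $s_0=s_1=0$, then $i_0=3s_2^2$ and $y^3\mid s$. If $s_0=0\neq s_1$, then $H_0=-s_1^2\neq 0$, so $j_0=A=\ell_0=0$. If $s_0\ne0$ and $A=0$, then $j_0=\ell_0=\kappa_0=0$. In the last two cases Lemma~\ref{lem:sextic} shows that $y^2s$ is unstable.

It remains to exclude the case $s_0\ne0$, $A\neq0$. Normalize $s$ as in \eqref{eq:semi} and write $A=45\mu$. The equations become
\[
i_2=4\mu,\qquad 4s_2^3+s_3^2=-\tfrac76\mu,\qquad 2s_3i_1=-19s_2\mu,\qquad 7i_1^2=-729s_2^2\mu,\qquad s_2i_1^2=5\mu^2 .
\]
The last three give $s_2^3=-\frac{35}{729}\mu$ and $s_3^2=-\frac{2527}{2916}\mu$, so $4s_2^3+s_3^2=-\frac{343}{324}\mu$. Comparing with the second gives $35\mu=0$, a contradiction.
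\end{proof}

\subsection{Common zeros on the discriminant}

\begin{proposition}\label{prop:zeros}
Let $F$ be a singular quartic over $k$ with $E_2=\dots=E_7=0$. Then one of the following holds:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $F$ is unstable or degenerates to a double conic;
\item $I_3=0$, and $I_{15}\ne0$ or $I_{18}\ne0$;
\item $p=17$, $I_3\neq0$ and $I_{15}+3I_3^5\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F$ as in \eqref{eq:abc}. We first note three situations in which (a) holds.
\begin{enumerate}[label=(\roman*)]
\item \emph{$F$ has a triple point.} Move it to $(0:0:1)$ and use the weights $(1,1,-2)$.
\item \emph{For the weights $-1,0,1$ in some order, all monomials of $F$ have weight $\geq0$ and the part of weight $0$ is a square.} Say this part is $(\lambda xz+\mu y^2)^2$. If $\lambda\mu\ne0$, then $F$ degenerates to a double conic. Otherwise there is at most one monomial of weight $0$, and perturbing the weights shows that $F$ is unstable.
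\item \emph{$s$ is divisible by the fifth power of a linear form which does not divide $a$.} Take this form to be $y$, and translate $z$ so that $y^2\mid b$. Then $y^4\mid c$, so all monomials have weight $\geq 0$ for $(-1,0,1)$. The part of weight $0$ is a square because $s_4=0$, and (ii) applies.
\end{enumerate}
By (i) we may assume that $a\neq0$.

\smallskip
\noindent\textbf{Case 1: $a=y^2$.} Here $\Delta=0$, $\omega=-s_0$, and $E_2=0$ reads $i_0=0$. If $s_0=0$, then $y\mid b$, so $s_1=0$ and then $s_2=0$. This is (ii) for the weights $(0,1,-1)$. If $s_0\ne0$, the equations $E_4=E_3=E_5=0$ give $A=j_0=\ell_0=0$. By Lemma~\ref{lem:sextic}, either (iii) holds or we may take $s=s_0x^6+6s_5xy^5$ with $s_0s_5\neq0$. In the latter case, translating $z$ and scaling the variables gives $F=6y^2z^2+4x^3z+4xy^3$. This form has $I_3=0$, $\rho=-5u_2^2$, $\tau=-5(z^2+2xy)$ and $I_{15}=125$, so (b) holds.

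\smallskip
\noindent\textbf{Case 2: $\Delta\ne0$.} Take $F$ as in \eqref{eq:nodal}, and put $w=g+h$ and $A=15\nu$. By Proposition~\ref{prop:id}, the six equations say that
\[
i_2=-\tfrac32\nu,\quad j_3=\tfrac1{30}(40h+13w)\nu,\quad \ell_1=-12w\nu,\quad \kappa_2=\tfrac{12}7w^2\nu-\tfrac14\nu^2,\quad B=12\nu^2,\quad m_1=-48w\nu^2 .
\]
By \eqref{eq:mid}, this system is linear successively in $(P,R)$, $(U,V)$, $(W,X)$ and $Y$. Its solution is
\begin{equation}\label{eq:sol}
\begin{aligned}
P&=\tfrac19(4g^2+5h^2),\qquad R=\tfrac19(g^2+8h^2)+\nu,\\
U&=\tfrac23h(g^2+2h^2)+\tfrac1{18}(10w-29g)\nu,\qquad V=\tfrac29h(7g^2+2h^2)+\tfrac52g\nu,\\
W&=\tfrac2{27}(8h^4+20g^2h^2-g^4)-\tfrac1{63}(52w^2-336gw+203g^2)\nu-\tfrac54\nu^2,\\
X&=\tfrac2{27}(4h^4+19g^2h^2+4g^4)-\tfrac5{63}(5w^2+7g^2)\nu,\\
Y&=\tfrac2{27}h(2h^4+5g^2h^2+20g^4)-\tfrac1{126}(478w^3-625gw^2-1225g^3)\nu-20g\nu^2 .
\end{aligned}
\end{equation}

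\smallskip
\noindent$\bullet$ \emph{Suppose $g=h=0$.} Then $I_3=P=U=V=X=Y=0$, $R=\nu$ and $W=-\frac54\nu^2$. Each of $U,\dots,Y$ is a sum of two monomials whose product is a multiple of $P$ or of $g$, hence zero. If $\nu=0$, all these monomials vanish. Then $s_0=s_1=s_2=0$ or $s_4=s_5=s_6=0$, and $F$ has a triple point. If $\nu\ne0$, then $s_1=s_5=0$, and by symmetry we may take $\alpha=0$. The matrices $\rho$ and $\tau$ of Table~\ref{tab} give $I_{18}=5400000\,\nu W-2250000\,\nu^3=-9\cdot10^6\nu^3$, so (b) holds.

\smallskip
\noindent$\bullet$ \emph{Suppose $(g,h)\ne(0,0)$ and $\nu=0$.} By \eqref{eq:mid} we have $A=i_2=0$ and $S=S'=i_0i_4=i_1i_3=0$. Hence $s_5i_0=s_1i_4=s_4i_1=s_2i_3=0$. So $P\ne0$ implies $i_0=i_4=0$, and $R\ne0$ implies $i_1=i_3=0$. By \eqref{eq:sol}, at most one of $P$ and $R$ vanishes. If one does, then $s_3=h\ne0$, and we apply \eqref{eq:syz} and its mirror image. In all cases $i=0$, and therefore $j=\ell=\kappa=0$. Lemma~\ref{lem:sextic}, applied in coordinates where $s_0\ne0$, shows that $s$ has a root of multiplicity at least $5$. It is not a root of $a=2xy$, since $(s_0s_6,s_3)\ne(0,0)$. So (iii) holds.

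\smallskip
\noindent$\bullet$ \emph{Suppose $(g,h)\ne(0,0)$ and $\nu\ne0$.} By the definitions of $P,\dots,Y$ and the equality $g^2=s_0s_6$, the following expressions vanish:
\begin{align*}
\Phi_1&=UV-RX-PW, & \Phi_3&=WX-RV^2-g^2U^2+4g^2PR^2,\\
\Phi_2&=VX-RY-g^2PU, & \Phi_4&=UY-X^2-PV^2+4g^2P^2R .
\end{align*}
Substitute \eqref{eq:sol}, and use $\Phi_1$ to remove the terms linear in $\nu$ from the other three:
\begin{align*}
\Phi_1&=\tfrac{\nu}{252}\big(5(55w^2-112g^2)\nu+192w^3(w-2g)\big),\\
\Phi_2-4h\Phi_1&=\tfrac{4\nu^2}{21}\big(105g\nu-w(3w^2-85gw+140g^2)\big),\\
\Phi_3+\tfrac29(5g^2+4h^2)\Phi_1&=\tfrac{5\nu^2}{15876}\big(315(5w^2-56g^2)\nu+64w^2(46w^2-238gw+49g^2)\big),\\
\Phi_4+\tfrac89(2g^2+7h^2)\Phi_1&=\tfrac{2\nu^2}{3969}\big(4w(2245w^3-15568gw^2+31255g^2w-26460g^3)\\
&\hspace{6cm}-2205g(10w-29g)\nu\big).
\end{align*}
By the second line, $g=0$ if and only if $w=0$, so both are nonzero. By homogeneity we take $g=1$, and then $\nu=w(3w^2-85w+140)/105$. The other three lines show that $w$ is a common root of
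\begin{align*}
f_1&=165w^4-643w^3-700w^2+9520w-15680,\\
f_2&=45w^4+1669w^3-13636w^2+17416w-23520,\\
f_3&=1670w^3-8519w^2+8771w-4116 .
\end{align*}
The resultant of $f_3$ and the cubic $(11f_2-3f_1)/8=2536w^3-18487w^2+20377w-26460$ is $17\cdot109\cdot179$ times a unit of $\Lambda$. So $p$ is $17$, $109$ or $179$, and the only common root of the two cubics is $w=3$, $21$ or $27$ respectively. Since $f_1(21)\equiv66\bmod109$ and $f_1(27)\equiv84\bmod179$, we are left with
\begin{equation}\label{eq:17}
p=17,\qquad (g,h,e,\nu)=(1,2,13,14),\qquad (P,R,U,V,W,X,Y)=(14,12,9,2,2,2,4).
\end{equation}
Table~\ref{tab} then gives $I_3=-2$ and $I_{15}=1$. Hence $I_{15}+3I_3^5=7$, and (c) holds.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Put $\delta=v(I_3)$ and $\gamma=v(I_3^5I_{27})/14$. The first condition in \eqref{eq:cond} says that $\delta$ is finite and that $v(J)\ge\frac13\delta\deg J$ for all $J\in\DO$. Given this, the second says that $v(I_{27})>9\delta$, that is, $\gamma>\delta$. The third says that $v(\iota_{3n})\ge n\gamma$ for all $n$. By \eqref{eq:iota} and induction on $n$, it is equivalent to
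\begin{equation}\label{eq:third}
v(I_3^{\varepsilon_n}E_n)\ge n\gamma\qquad(2\le n\le7).
\end{equation}

\begin{proof}[The conditions are necessary]
By Proposition~\ref{prop:toggle} we may assume that $F=Q^2+tG$ is a good toggle model. All invariants in $\DO$ are then integral, and $\delta=0$ by \eqref{eq:conic}. Proposition~\ref{prop:lead}(a) gives $\gamma=v(t)>0$ and $v(E_n)\ge n\,v(t)$, which proves \eqref{eq:cond}. The extra condition for $p=17$ follows from \eqref{eq:conic}, since $1715/3888\equiv-3\bmod17$.
\end{proof}

\begin{proof}[The conditions are sufficient]
Choose $F$ as in Lemma~\ref{lem:min}, so that $\delta\ge0$. Then $v(I_{27})>0$, and \eqref{eq:third} gives $v(E_n)>(n-\varepsilon_n)\delta\ge0$. So Proposition~\ref{prop:zeros} applies to $\bar F$. Its case (b) contradicts $v_{\DO}(I_3)=0$, and its case (c) contradicts the extra condition for $p=17$. As $\bar F$ is not unstable, it degenerates to a double conic.

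By Lemma~\ref{lem:slice} we may now replace $F$ by a toggle model $Q^2+tG$ such that $\bar G^\circ$ is not unstable. For this model $\delta=0$. Suppose that $\disc(\bar G^\circ)=0$. Then $\gamma>v(t)$ by Proposition~\ref{prop:lead}(a). By Proposition~\ref{prop:lead}(b), some $E_n^\circ(\bar G^\circ)$ is nonzero. For this $n$ we have $v(E_n)=n\,v(t)<n\gamma$, contrary to \eqref{eq:third}. Hence the toggle model is good, and Proposition~\ref{prop:toggle} applies.
\end{proof}

\begin{proof}[The special fiber]
Since $\tau$ is a covariant, we may compute with a good toggle model $F=Q^2+tG$. By \eqref{eq:conic}, $\tau(F)$ is a unit multiple of $Q+tL$ for an integral quadric $L$. This conic is isomorphic to $\PP^1_{\cO}$, and on it $F=t(G+tL^2)$. Its intersection with $C$ therefore reduces to the eight distinct roots of $\bar G^\circ$. The change of coordinate taking three of these points to $0,1,\infty$ lies in $\PGL_2(\cO)$, so (c) follows from Proposition~\ref{prop:toggle}.
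\end{proof}

\begin{example}\label{ex:17bis}
We return to the form $F$ of Example~\ref{ex:17}. Let $\theta\in\bar{\mathbb F}_{17}$ satisfy $\theta^2=7$. In \eqref{eq:nodal} take
\[
\alpha=10+6\theta,\qquad s_1=-3-3\theta,\qquad s_2=10+7\theta,\qquad e=13,
\]
and let $\beta,s_5,s_4$ be the conjugates of $\alpha,s_1,s_2$. This form has the values \eqref{eq:17}, which satisfy \eqref{eq:sol}. So all its $E_n$ vanish, while $I_3\ne0$. The substitution $(x,y)\mapsto(x+\theta y,x-\theta y)$ turns it into $12\bar F$. Hence $v(I_3(F))=0$ and $v(E_n(F))\ge1$.

The sextic of $\bar F$ is proportional to $x^6+2x^5y+4x^4y^2+14x^3y^3+9x^2y^4+9xy^5+5y^6$, which is squarefree. So the node $(0:0:1)$ is the only singularity of $\bar F=0$, and $F=0$ is a stable model with singular special fiber. This model is regular because of the term $17z^4$. A regular hypersurface whose special fiber has a nondegenerate rational double point as its only singularity has discriminant of valuation $1$ \cite{PS}. Thus $\delta=0$ and $\gamma=1/14$, and \eqref{eq:cond} holds.
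\end{example}

\begin{remark}
The proof in \cite{LLLR} deduces from Ohno's relations that a singular quartic with $I_3\ne0$ and $\iota_6=\dots=\iota_{21}=0$ has the invariants of a double conic. The form $\bar F$ above shows that this is the step which fails in characteristic $17$.
\end{remark}

\end{document}
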